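\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\sO}{\mathscr{O}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sI}{\mathscr{I}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Bl}{Bl}

\begin{document}
\title[DR-indecomposable special fibers]{DR-indecomposable special fibers from a non-closed logarithmic form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, without deformation theory, of the theorem of Sheng and Shentu that the special fiber of a semi-stable reduction over the Witt ring can be DR-indecomposable while its Hodge to log de Rham spectral sequence degenerates at $E_1$. The obstruction is a non-closed logarithmic $1$-form on the square of a supersingular elliptic curve.
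\end{abstract}
\maketitle

\section{Introduction}
Deligne and Illusie \cite{DI} derived the degeneration of the Hodge to de Rham spectral sequence from a splitting in positive characteristic. Let $k$ be a perfect field of characteristic $p>0$, and write $W=W(k)$ and $W_2=W/p^2$. They showed that a smooth variety $V$ over $k$ lifts to $W_2$ exactly when $\tau_{<p}F_*\Omega^\bullet_V$ is \emph{decomposable}, that is, isomorphic in the derived category to the sum of its shifted cohomology sheaves. We take $F$ to be the absolute Frobenius. Since $k$ is perfect, it differs from the relative one by an isomorphism of schemes.

Illusie asked whether the splitting survives semi-stable reduction. For a semi-stable $W$-scheme $X$ with special fiber $X_0$, put
$$\Omega^\bullet_X(\log)=\Omega^\bullet_{X/W}(\log X_0),\qquad \Omega^\bullet_{X_0}(\log)=\Omega^\bullet_X(\log)|_{X_0},$$
and call $X_0$ \emph{DR-decomposable} if $\tau_{<p}F_*\Omega^\bullet_{X_0}(\log)$ is decomposable.

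\begin{prob}[{Illusie \cite[7.14]{Ill}}]
Is $X_0$ always DR-decomposable?
\end{prob}

Sheng and Shentu \cite{SS1} gave counterexamples for every $p$ and in every relative dimension $d\geq2$, and showed that $E_1$-degeneration nevertheless holds for them when $d\le p$. We prove their result in the following form.

\begin{thm}\label{main}
For every perfect field $k$ of characteristic $p>0$ and every $d\geq2$, there is a projective semi-stable $W$-scheme $X$ of relative dimension $d$ such that $X_0$ is not DR-decomposable and the Hodge to log de Rham spectral sequence of $X_0$ degenerates at $E_1$.
\end{thm}

We keep their idea of blowing up a smooth $W$-scheme along a subvariety of its special fiber. Their proof then uses Kato's decomposition theorem and a comparison of obstruction classes to turn a decomposition into a log smooth lifting. It lifts the components of $X_0$, descends these liftings by a theorem of Cynk and van Straten, and reaches a contradiction using a non-liftable variety or a Tango--Raynaud curve. The examples in the later version \cite{SS2} rest on the same lifting criterion. Here we simply restrict a decomposition to a component of $X_0$, where it forces all global logarithmic $1$-forms to be closed (\S2), and we write down one that is not (\S3). Apart from standard facts, this needs only the Cartier isomorphism.

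For the degeneration, we observe that the log cotangent bundle of the blow-up is, locally on the scheme being blown up, a sum of line bundles. This gives \cite[Theorem 4.1]{SS1} in full (\S4). It replaces the normalization sequence, blow-up triangle and $3\times3$ diagram of \cite{SS1}, and it avoids the double induction by which \cite[Proposition 2.2]{SS2} treats a more general class of blow-ups.

Non-closed global $1$-forms go back to Mumford \cite{Mum}. Bragg \cite{Bra} proved that non-closed logarithmic ones exist on supersingular K3 surfaces, using the work of Ogus \cite{Ogu}. The phenomenon behind Lemma \ref{form}, a divisor on a superspecial surface whose Chern class vanishes in Hodge but not in de Rham cohomology, is known from these papers. Our contribution to it is an elementary construction.

\section{DR-decomposability and closed forms}
A scheme $X$ over a discrete valuation ring $R$ with uniformizer $\varpi$ is \emph{semi-stable} if, \'etale locally, it is \'etale over
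$$\Spec R[x_0,\dots,x_d]/(x_0\cdots x_r-\varpi).$$
In such a chart $\Omega^1_X(\log)=\Omega^1_{X/R}(\log X_0)$ has the basis
\begin{equation}\label{basis}
\dlog x_1,\dots,\dlog x_r,\ dx_{r+1},\dots,dx_d.
\end{equation}

In this section $R=W$, and we assume that the irreducible components of $X_0$ are smooth. Let $\iota:S\hookrightarrow X_0$ be one of them, and let $D$ be its intersection with the union of the others. Number the coordinates so that $S=\{x_0=0\}$ and $D=S\cap\{x_1\cdots x_r=0\}$. Over $S\setminus D$ the complex $\Omega^\bullet_{X_0}(\log)$ is the ordinary de Rham complex, and the forms \eqref{basis} restrict to a basis of $\Omega^1_S(\log D)$. So restriction of forms is a morphism of complexes
$$\rho:\Omega^\bullet_{X_0}(\log)\to\iota_*\Omega^\bullet_S(\log D),$$
and it induces isomorphisms
\begin{equation}\label{restr}
\iota^*\Omega^i_{X_0}(\log)\cong\Omega^i_S(\log D).
\end{equation}

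We recall the logarithmic Cartier isomorphism.

\begin{thm}[{\cite[Theorem 4.12(1)]{Kato}, \cite[4.2]{DI}}]\label{cartier}
Let $\Omega^\bullet$ be $\Omega^\bullet_{X_0}(\log)$ or $\Omega^\bullet_S(\log D)$. The rules $f\mapsto f^p$, $df\mapsto f^{p-1}df$ and $\dlog x_j\mapsto\dlog x_j$ define an isomorphism of graded $\sO$-algebras
$$\bigoplus_i\Omega^i\cong\bigoplus_i\sH^i(F_*\Omega^\bullet).$$
\end{thm}

This is a local statement, checked monomial by monomial in a chart, and it involves no lifting. The formulas show that the two isomorphisms commute with $\rho$.

\begin{prop}\label{closed}
If $X_0$ is DR-decomposable, then $\tau_{<p}F_*\Omega^\bullet_S(\log D)$ is decomposable. If moreover $S$ is proper, then every element of $H^0(S,\Omega^1_S(\log D))$ is closed.
\end{prop}

\begin{proof}
Put $K=\tau_{<p}F_*\Omega^\bullet_{X_0}(\log)$ and $K_S=\tau_{<p}F_*\Omega^\bullet_S(\log D)$. By adjunction, $\rho$ gives a morphism $L\iota^*K\to K_S$. The cohomology sheaves of $K$ are locally free by Theorem \ref{cartier}, so $\sH^i(L\iota^*K)=\iota^*\sH^i(K)$, and the map induced on $\sH^i$ for $i<p$ is \eqref{restr}. Hence $L\iota^*K\cong K_S$, and a decomposition of $K$ pulls back to an isomorphism
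$$K_S\cong\bigoplus_{i<p}\Omega^i_S(\log D)[-i].$$

Suppose that $S$ is proper. The truncation does not affect $\mathbb H^1$ because $p\geq2$, and $F_*$ does not affect dimensions because $k$ is perfect. Therefore
$$\dim\mathbb H^1(S,\Omega^\bullet_S(\log D))=h^1(S,\sO_S)+h^0(S,\Omega^1_S(\log D)).$$
By the Hodge spectral sequence, the left side is at most $h^1(S,\sO_S)$ plus the dimension of the space of closed forms in $H^0(S,\Omega^1_S(\log D))$. So all the forms are closed.
\end{proof}

\section{The examples}
\subsection{Two lemmas}
Let $R$ be any discrete valuation ring, with uniformizer $\varpi$. Let $Z$ be a smooth $R$-scheme, and let $Y$ be a closed subscheme of its special fiber $Z_0$ which is smooth over the residue field. Let $\pi:X=\Bl_YZ\to Z$ be the blow-up and $P$ its exceptional divisor. Near a point of $Y$ we can choose \'etale coordinates $x_1,\dots,x_d$ on $Z/R$ such that
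$$Y=\{x_0=x_1=\dots=x_c=0\},\qquad\text{where }x_0=\varpi.$$
There $P$ is a $\mathbb P^c$-bundle over $Y$.

\begin{lem}\label{blowup}
The scheme $X$ is semi-stable over $R$. Its special fiber is the union of the smooth schemes $\Bl_YZ_0$ and $P$, which meet along the exceptional divisor of $\Bl_YZ_0$. Over a coordinate neighborhood as above,
\begin{equation}\label{split}
\Omega^1_X(\log)=\bigoplus_{1\le j\leq c}\sO_X(P)\,dx_j\ \oplus\ \bigoplus_{j>c}\sO_X\,dx_j.
\end{equation}
\end{lem}

\begin{proof}
Cover the blow-up by the usual charts $V_0,\dots,V_c$. On $V_i$ the divisor $P$ has equation $x_i$, and the functions $y_j=x_j/x_i$, $0\le j\leq c$, are regular.

The chart $V_0$ is smooth over $R$ with coordinates $y_1,\dots,y_c,x_{c+1},\dots,x_d$, and $dy_j=dx_j/x_0$. For $i\geq1$, the chart $V_i$ is \'etale over
$$\Spec R[x_i,\ y_j\ (0\le j\leq c,\ j\neq i),\ x_{c+1},\dots,x_d]/(y_0x_i-\varpi),$$
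and the strict transform $\Bl_YZ_0$ of $Z_0$ has equation $y_0$. This proves the first two assertions. The basis \eqref{basis} on this chart consists of
$$\frac{dx_i}{x_i},\qquad dy_j=\frac{dx_j}{x_i}-y_j\frac{dx_i}{x_i}\quad(1\leq j\leq c,\ j\neq i),\qquad dx_{c+1},\dots,dx_d.$$
So on every $V_i$, including $V_0$, the forms $dx_1/x_i,\dots,dx_c/x_i,dx_{c+1},\dots,dx_d$ are a basis. This is \eqref{split}.
\end{proof}

We return to the perfect field $k$. For every $p$ there is a supersingular elliptic curve over $\mathbb F_p$ \cite[Theorem 4.1]{Wat}. Let $E$ be its base change to $k$, with origin $o$, and let $\varphi:E\to E$ be the Frobenius endomorphism over $k$. It is purely inseparable of degree $p$, so $\varphi^*$ kills $1$-forms. Supersingularity means that $\varphi^*$ also kills $H^1(E,\sO_E)$.

\begin{lem}\label{form}
The surface $A=E\times E$ contains a smooth curve $B$ such that $\Omega^1_A(\log B)$ has a global section which is not closed.
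\end{lem}

\begin{proof}
Define $u,v:A\to E$ by
$$u(x,y)=y+\varphi(x),\qquad v(x,y)=y.$$
Then $u^*=v^*$ on invariant $1$-forms, since pull-back of these is additive in the homomorphism. Also $u^*=v^*$ on $H^1(E,\sO_E)$. Indeed, by the K\"unneth formula it suffices to check this on $o\times E$, where $u=v$, and on $E\times o$, where $u=\varphi$ and $v$ is constant.

\emph{Step 1: the form.} Let $t_0$ be an equation of $o$ on a neighborhood $U_0$ of $o$, and let $t_1=1$ on $U_1=E\setminus\{o\}$. Let $\omega$ be the invariant form that agrees with $dt_0$ at $o$. Then $\omega/t_i-\dlog t_i$ is regular on $U_i$. On $U_{ij}=u^{-1}U_i\cap v^{-1}U_j$, the divisor $\Delta=u^*(o)-v^*(o)$ has equation $f_{ij}=u^*t_i/v^*t_j$.

The \v Cech cocycle $1/t_0-1/t_1$ has a class $\delta\in H^1(E,\sO_E)$. The rational functions $u^*(1/t_i)-v^*(1/t_j)$ on the $U_{ij}$ differ by regular functions on overlaps, and the resulting cocycle has class $u^*\delta-v^*\delta=0$. So there is a rational function $h$ on $A$ such that
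\begin{equation}\label{poles}
h-u^*(1/t_i)+v^*(1/t_j)\quad\text{is regular on }U_{ij}\text{ for all }i,j.
\end{equation}
Put $\eta=h\,u^*\omega=h\,v^*\omega$. Modulo regular forms on $U_{ij}$, we have
\begin{equation}\label{logpoles}
\eta\equiv u^*(\omega/t_i)-v^*(\omega/t_j)\equiv\dlog f_{ij}.
\end{equation}

\emph{Step 2: $\eta$ is not closed.} For this step we may assume that $k$ is algebraically closed. Let $C=E\times\{y\}$ with $y\neq o$. The map $u|_C$ is $\varphi$ followed by a translation, so by \eqref{poles} the function $h|_C$ has exactly one pole, of order $p$. Suppose that $d\eta=dh\wedge v^*\omega$ is zero. Since $v^*\omega$ vanishes nowhere, $dh$ is a regular multiple of $v^*\omega$ away from the poles of $h$. As $v$ is constant on $C$, we get $d(h|_C)=0$. Thus $h|_C$ is the $p$-th power of a function whose only pole is simple. No such function exists on a curve of genus one.

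\emph{Step 3: moving the poles.} Choose a divisor $H$ such that $\Delta+pH$ is very ample. A smooth projective variety has smooth hypersurface sections of every large degree, by Bertini's theorem if $k$ is infinite and by \cite[Theorem 1.1]{Poo} if $k$ is finite. So there are an integer $m$ prime to $p$ and a rational function $g$ such that
$$B=m(\Delta+pH)+\operatorname{div}(g)$$
is a smooth curve. Put $\eta'=m\eta+\dlog g$. If $a$ is a local equation of $H$, then $f=gf_{ij}^ma^{pm}$ is a local equation of $B$, and
$$\eta'-\dlog f=m(\eta-\dlog f_{ij})$$
is regular by \eqref{logpoles}. Hence $\eta'\in H^0(A,\Omega^1_A(\log B))$, and $d\eta'=m\,d\eta\neq0$.
\end{proof}

\subsection{First example}
Lift a Weierstrass equation of $E$ to obtain an elliptic curve $\sE$ over $W$.

\begin{prop}\label{example}
For $d\geq2$, let $X$ be the blow-up of $Z=\sE^d$ along $Y=B\times E^{d-2}\subset Z_0$. Then $X$ is projective and semi-stable over $W$ of relative dimension $d$, and $X_0$ is not DR-decomposable.
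\end{prop}

\begin{proof}
The scheme $X$ is projective because $Z$ is, and it is semi-stable by Lemma \ref{blowup}. Since $Y$ is a divisor on $Z_0$, the component $S=\Bl_YZ_0$ of $X_0$ is $E^d$, and it meets the rest of $X_0$ in $D=Y$. The form of Lemma \ref{form} pulls back to a non-closed element of $H^0(S,\Omega^1_S(\log D))$. Now apply Proposition \ref{closed}.
\end{proof}

\begin{rmk}
It follows, as for the examples of \cite{SS1}, that $X_0$ has no log smooth lifting over $(W_2,1\mapsto0)$. Indeed, Frobenius lifts to this base, so such a lifting would give a decomposition by \cite[Theorem 4.12]{Kato}.
\end{rmk}

\subsection{Second example}
Proposition \ref{closed} also recovers the examples with non-liftable center of \cite[\S3.2]{SS1}. These are not needed for Theorem \ref{main}. We push a splitting forward, in the manner of \cite[Corollary 2.6]{SS2}.

\begin{prop}
Let $Z$ be smooth over $W$, and let $Y\subset Z_0$ be a smooth connected closed subvariety which does not lift to $W_2$. Then the special fiber of $\Bl_YZ$ is not DR-decomposable.
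\end{prop}

\begin{proof}
Suppose that it is. By Proposition \ref{closed} for the component $P$, the morphism $\sO_P\to\tau_{\leq1}F_*\Omega^\bullet_P(\log D)$ has a retraction in the derived category. If $q:P\to Y$ is the projection, the composite
$$\tau_{\leq1}F_*\Omega^\bullet_Y\to Rq_*\tau_{\leq1}F_*\Omega^\bullet_P(\log D)\to Rq_*\sO_P=\sO_Y$$
is a retraction of $\sO_Y\to\tau_{\leq1}F_*\Omega^\bullet_Y$. So $\tau_{\leq1}F_*\Omega^\bullet_Y$ is decomposable. By \cite[3.5, 3.6]{DI} this is equivalent to the liftability of $Y$ to $W_2$, a contradiction.
\end{proof}

\section{\texorpdfstring{$E_1$}{E1}-degeneration for the blow-up}
Let $R$, $Z$, $Y$ and $\pi:X\to Z$ be as in Lemma \ref{blowup}. The residue field may have any characteristic. When it is perfect, $Y$ can be any regular closed subscheme of $Z$ supported in $Z_0$, so the following contains \cite[Theorem 4.1]{SS1}.

\begin{thm}\label{degen}
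Pull-back of forms is an isomorphism between the spectral sequences
\begin{align*}
E_1^{ij}=H^j(Z_0,\Omega^i_{Z_0})&\Rightarrow\mathbb H^{i+j}(Z_0,\Omega^\bullet_{Z_0}),\\
E_1^{ij}=H^j(X_0,\Omega^i_{X_0}(\log))&\Rightarrow\mathbb H^{i+j}(X_0,\Omega^\bullet_{X_0}(\log)).
\end{align*}
In particular, one degenerates at $E_1$ if and only if the other does.
\end{thm}

We make the comparison over $R$, before passing to special fibers.

\begin{prop}\label{key}
For every $i$, the pull-back $\Omega^i_{Z/R}\to R\pi_*\Omega^i_X(\log)$ is an isomorphism.
\end{prop}

\begin{proof}[Proof of Theorem \ref{degen}]
The sheaves $\Omega^i_{Z/R}$ and $\Omega^i_X(\log)$ have no $\varpi$-torsion. Taking cones of multiplication by $\varpi$ in Proposition \ref{key}, we find that the pull-back $\Omega^i_{Z_0}\to R\pi_*\Omega^i_{X_0}(\log)$ is an isomorphism. Pull-back commutes with $d$, so it defines a morphism of spectral sequences, and we have just shown that this is bijective on $E_1$.
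\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
The assertion is local on $Z$ and clear away from $Y$, so we work over an affine coordinate neighborhood as in Lemma \ref{blowup}. The $i$-th exterior power of \eqref{split} is
$$\Omega^i_X(\log)=\bigoplus_{|J|=i}\sO_X(a_JP)\,dx_J,\qquad a_J=|J\cap\{1,\dots,c\}|,$$
while $\Omega^i_{Z/R}=\bigoplus_{|J|=i}\sO_Z\,dx_J$. So we need only the standard fact that $\sO_Z\to R\pi_*\sO_X(aP)$ is an isomorphism for $0\leq a\leq c$.

We recall its proof. Let $\sI$ be the ideal of $Y$ in $Z$, and put $\sI^n=\sO_Z$ for $n\leq0$. The natural map $\sI^n\to R\pi_*\sO_X(-nP)$ is an isomorphism for $n\gg0$ by Serre's theorems. Since $\sI$ is generated by a regular sequence of length $c+1$, the cohomology of the $\mathbb P^c$-bundle $P\to Y$ gives $\sI^n/\sI^{n+1}\cong R\pi_*\sO_P(n)$ for all $n\geq-c$, both sides being zero for $-c\le n<0$. Descending induction with the sequences
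$$0\to\sO_X(-(n+1)P)\to\sO_X(-nP)\to\sO_P(n)\to0$$
shows that $\sI^n\to R\pi_*\sO_X(-nP)$ is an isomorphism for all $n\geq-c$. Take $n=-a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $X$ as in Proposition \ref{example}, so that $X_0$ is not DR-decomposable. The Hodge to de Rham spectral sequence of a smooth projective curve degenerates at $E_1$, and by the K\"unneth formula so does that of $Z_0=E^d$. Theorem \ref{degen} gives the degeneration for $X_0$.
\end{proof}

\end{document}
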